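\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bbm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\no}{{\boldsymbol n}}
\newcommand{\No}{{\boldsymbol N}}
\newcommand{\pauli}{\boldsymbol{\sigma}}
\newcommand{\sps}[2]{\langle #1,#2 \rangle}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\one}{\mathbbm{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The infinite mass limit from an a priori estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Stockmeyer and Vugalter on the planar Dirac operator with a mass $M$ outside a bounded domain $\Omega$: as $M\to\infty$, its spectral projections converge in norm to those of the Dirac operator on $\Omega$ with infinite mass boundary conditions. The proof rests on the divergence theorem and Rellich's theorem. It uses no trial functions and no elliptic regularity, and it yields the self-adjointness of the limit operator instead of assuming it.
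\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^2$ be a bounded domain. A massless Dirac particle can be confined to $\Omega$ in two ways. One may give it a large mass $M$ outside $\Omega$, which leads to an operator $H_M$ on the plane, or one may impose a boundary condition that stops the current through $\bd$. Berry and Mondragon \cite{BM} argued that the limit $M\to\infty$ selects one such condition. The resulting operator $H_\infty$ is a common model for graphene quantum dots.

Stockmeyer and Vugalter \cite{SV} proved that the spectral projections of $H_M$ converge to those of $H_\infty$. They match upper and lower bounds for the squared operators, using tubular coordinates, a one-dimensional variational problem and the $H^2$-regularity of eigenfunctions; see \cite{ALMR} for three dimensions. Norm resolvent convergence was obtained in \cite{BCLS} from the lower bound of \cite{SV} and a resolvent identity involving an auxiliary exterior operator. It was extended to a class of non-smooth domains in \cite{BKMP}. The shortest argument we know is that of Dumant \cite[Section 2.1]{Du}, written for smooth domains in $\R^3$ and a positive interior mass. It attaches a boundary layer to the resolvent of $H_\infty$ by means of the distance function and a lifting of traces, and then estimates the layer and the error. Like \cite{SV} and \cite{BCLS}, it depends on the theorem that $H_\infty$ is self-adjoint on a domain contained in $H^1$. This is a boundary regularity result with a substantial proof of its own \cite{BFSV}.

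The point of this note is that neither an approximate solution nor this regularity theorem is needed. One a priori estimate for $H_M$, proved in a few lines, gives both the self-adjointness of $H_\infty$ and the convergence.

\subsection{Definitions and main result}
Except in the appendix, $\Omega\subset\R^2$ is a bounded open set with $C^{1,1}$-boundary, so that its outward unit normal $\no$ is a Lipschitz function on $\bd$. We put $\Omega'=\R^2\setminus\overline\Omega$. Norms and scalar products are those of $L^2$. A subscript gives the set of integration when it is not $\R^2$, and scalar products are antilinear in the first entry. We write $E_I(H)$ for the spectral projection of a self-adjoint operator $H$ on $I\subset\R$. Direct sums refer to $L^2(\R^2,\C^2)=L^2(\Omega,\C^2)\oplus L^2(\Omega',\C^2)$.

Let
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
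\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and set $\pauli=(\sigma_1,\sigma_2)$ and $T=-i\pauli\cdot\nabla$. On $\bd$ we define
\[
A=-i\sigma_3\,\pauli\cdot\no,\qquad P_\pm=\tfrac12(1\pm A).
\]
The matrix $A$ is Hermitian with $A^2=1$, so $P_\pm$ are orthogonal projections. Both $T$ and $A$ anticommute with $\sigma_3$. The two operators to be compared are
\begin{align*}
H_\infty\varphi&=T\varphi,&&\varphi\in\mathcal D_\infty:=\{\varphi\in H^1(\Omega,\C^2): P_-\varphi=0\text{ on }\bd\},\\
H_M\psi&=T\psi+M\one_{\Omega'}\sigma_3\psi,&&\psi\in H^1(\R^2,\C^2),\quad M>0.
\end{align*}
In components the boundary condition reads $\varphi_2=i(n_1+in_2)\varphi_1$, as in \cite{SV}. The Fourier transform shows that $\|T\psi\|=\|\nabla\psi\|$ on $H^1(\R^2,\C^2)$ and that $T$ is self-adjoint on this space. Hence so is its bounded perturbation $H_M$.

\begin{theorem}[Convergence of spectral projections]\label{main}
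The operator $H_\infty$ is self-adjoint and has discrete spectrum. If $\lambda$ is one of its eigenvalues and $0<\varepsilon<\operatorname{dist}(\lambda,\sigma(H_\infty)\setminus\{\lambda\})$, then
\begin{equation}\label{eq:main}
\big\|E_{(\lambda-\varepsilon,\lambda+\varepsilon)}(H_M)-E_{\{\lambda\}}(H_\infty)\oplus0\big\|\to0\quad\text{as}\quad M\to\infty.
\end{equation}
In every bounded open interval with endpoints outside $\sigma(H_\infty)$, the eigenvalues of $H_M$ converge, with multiplicities, to those of $H_\infty$.
\end{theorem}

\begin{remark}
(i) This contains \cite[Theorem 1]{SV}, where $\Omega$ is connected and $\bd$ is $C^3$.

(ii) Two complements follow the proof and are not used in it. Remark \ref{rate} recovers the known rate $M^{-1/2}$ for the resolvents. Appendix \ref{lip} extends the theorem to all bounded Lipschitz domains.
\end{remark}

The proof runs as follows. Lemma \ref{energy} shows that if $\psi$ and $H_M\psi$ stay bounded, then $\psi$ is bounded in $H^1(\Omega)$, is small outside $\Omega$, and almost satisfies the boundary condition. Weak limits of solutions of $(H_M\mp i)\psi=f$ therefore solve $(H_\infty\mp i)\varphi=f$ in $\Omega$ (Lemma \ref{limit}). Since $H_\infty$ is symmetric, this gives self-adjointness and norm resolvent convergence together.

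The separate steps have precedents. Identity \eqref{square}, bounds of the type in Lemma \ref{energy}, and the use of weak compactness in $H^1(\Omega)$ occur in \cite{SV}. The pairing with the mass matrix that gives \eqref{outside} is used in \cite[Lemma 2.2]{Du}. Inequality \eqref{trace} is the classical vector field proof of the trace inequality \cite[Section 1.5.1]{Gr}, and the role of such exterior bounds is made explicit in \cite{BKMP}. Self-adjointness is obtained from weak limits of resolvents in \cite{Pa}, where a convex domain is approximated by smooth ones and the smooth case is taken as known. Our contribution is the short derivation of \eqref{inside}, in which \eqref{outside} absorbs the error in \eqref{trace}, and the observation that nothing else is required.

\section{Properties of $H_\infty$}
Since $i\pauli\cdot\no=A\sigma_3$, the divergence theorem gives
\begin{equation}\label{green}
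\sps{T\varphi}{\psi}_\Omega-\sps{\varphi}{T\psi}_\Omega=\sps{A\varphi}{\sigma_3\psi}_\bd,\qquad \varphi,\psi\in H^1(\Omega,\C^2).
\end{equation}
On $\Omega'$ the same formula holds with the opposite sign on the right. We need only one fact about $H_\infty$ in advance.

\begin{lemma}\label{symm}
The operator $H_\infty$ is symmetric.
\end{lemma}
\begin{proof}
Its domain contains $C_c^\infty(\Omega,\C^2)$ and is thus dense. For $\varphi\in\mathcal D_\infty$ we have $A\varphi=P_+\varphi$ on $\bd$. As $P_+\sigma_3=\sigma_3P_-$, formula \eqref{green} becomes
\begin{equation}\label{green2}
\sps{T\varphi}{\psi}_\Omega-\sps{\varphi}{T\psi}_\Omega=\sps{\varphi}{\sigma_3P_-\psi}_\bd,
\end{equation}
which vanishes for $\psi\in\mathcal D_\infty$.
\end{proof}

\section{Properties of $H_M$}
Fix a compactly supported Lipschitz field $\No:\R^2\to\R^2$ with $|\No|\le1$ and $\No=\no$ on $\bd$. To obtain one, extend the components of $\no$ to Lipschitz functions on $\R^2$, compose with the projection onto the closed unit disc, and multiply by a cutoff. Put $K=\|\operatorname{div}\No\|_\infty$.

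\begin{lemma}\label{energy}
For all $M>0$ and $\psi\in H^1(\R^2,\C^2)$,
\begin{align}
M\|\psi\|_{\Omega'}^2&\le\|\psi\|\,\|H_M\psi\|,\label{outside}\\
\|\nabla\psi\|_\Omega^2+2M\|P_-\psi\|_\bd^2&\le\|H_M\psi\|^2+K\|\psi\|\,\|H_M\psi\|.\label{inside}
\end{align}
\end{lemma}
\begin{proof}
Apply \eqref{green} to the pair $\psi,\sigma_3\psi$, on $\Omega$ and on $\Omega'$. Since $T\sigma_3=-\sigma_3T$ and $A=1-2P_-$, we get
\begin{equation}\label{cross}
2\operatorname{Re}\sps{T\psi}{\sigma_3\psi}_\Omega
=\|\psi\|_\bd^2-2\|P_-\psi\|_\bd^2
=-2\operatorname{Re}\sps{T\psi}{\sigma_3\psi}_{\Omega'}.
\end{equation}
Thus $\operatorname{Re}\sps{T\psi}{\sigma_3\psi}=0$, and so $\operatorname{Re}\sps{H_M\psi}{\sigma_3\psi}=M\|\psi\|_{\Omega'}^2$. This proves \eqref{outside}.

Expanding the square and using \eqref{cross} for the mixed term, we find
\begin{equation}\label{square}
\|H_M\psi\|^2=\|\nabla\psi\|^2+M^2\|\psi\|_{\Omega'}^2+2M\|P_-\psi\|_\bd^2-M\|\psi\|_\bd^2.
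\end{equation}
For the last term, the divergence theorem and $|\No|\le 1$ give
\begin{equation}\label{trace}
\|\psi\|_\bd^2=-\int_{\Omega'}\operatorname{div}\big(|\psi|^2\No\big)\,d\bx
\le2\|\psi\|_{\Omega'}\|\nabla\psi\|_{\Omega'}+K\|\psi\|_{\Omega'}^2.
\end{equation}
Therefore
\[
\|H_M\psi\|^2\ge\|\nabla\psi\|_\Omega^2+2M\|P_-\psi\|_\bd^2
+\big(\|\nabla\psi\|_{\Omega'}-M\|\psi\|_{\Omega'}\big)^2-KM\|\psi\|_{\Omega'}^2.
\]
Dropping the third term and using \eqref{outside} in the fourth yields \eqref{inside}.
\end{proof}

\section{Proof of the main theorem}
\begin{lemma}\label{limit}
Let $z\in\{i,-i\}$, let $M_j\to\infty$, and let $f_j\rightharpoonup f$ weakly in $L^2(\R^2,\C^2)$. Then a subsequence of $\psi_j:=(H_{M_j}-z)^{-1}f_j$ converges in the norm of $L^2(\R^2,\C^2)$ to $\varphi\oplus0$, where $\varphi\in\mathcal D_\infty$ and $(H_\infty-z)\varphi=f|_\Omega$.
\end{lemma}
\begin{proof}
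The sequence $\|\psi_j\|^2+\|H_{M_j}\psi_j\|^2=\|f_j\|^2$ is bounded. By Lemma \ref{energy}, the restrictions $\psi_j|_\Omega$ are bounded in $H^1(\Omega,\C^2)$, and
\[
\|\psi_j\|_{\Omega'}\to0,\qquad\|P_-\psi_j\|_\bd\to0.
\]
Along a subsequence, $\psi_j|_\Omega$ converges to some $\varphi$ weakly in $H^1$ and, by Rellich's theorem, strongly in $L^2$. Hence $\|\psi_j-\varphi\oplus0\|\to0$. The maps $\psi\mapsto P_-\psi|_\bd$ and $\psi\mapsto(T-z)\psi$ are bounded from $H^1(\Omega)$ to $L^2(\bd)$ and $L^2(\Omega)$, respectively, so they preserve weak limits. Since $(T-z)\psi_j=f_j$ in $\Omega$, we conclude that $P_-\varphi=0$ on $\bd$ and $(T-z)\varphi=f$ in $\Omega$.
\end{proof}

\begin{proposition}\label{res}
The operator $H_\infty$ is self-adjoint with compact resolvent. For $z=\pm i$, the operators $R_M:=(H_M-z)^{-1}$ converge in norm to $R:=(H_\infty-z)^{-1}\oplus0$ as $M\to\infty$.
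\end{proposition}
\begin{proof}
Lemma \ref{limit} with $f_j=f$ shows that $H_\infty-i$ and $H_\infty+i$ are onto. By Lemma \ref{symm}, $H_\infty$ is therefore self-adjoint. Its resolvent is bounded from $L^2(\Omega)$ to $H^1(\Omega)$ by the closed graph theorem, so $R$ is compact.

Suppose that $\|R_M-R\|\not\to0$. Then there are $M_j\to\infty$ and unit vectors $f_j$ with $\inf_j\|R_{M_j}f_j-Rf_j\|>0$, and we may assume $f_j\rightharpoonup f$. But $Rf_j\to Rf$ by compactness, and $R_{M_j}f_j\to Rf$ along a subsequence by Lemma \ref{limit}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to pass from resolvents to projections, which is standard (compare \cite[Section VIII.7]{RS}). The functions $g\in C_0(\R)$ for which
\[
\|g(H_M)-g(H_\infty)\oplus0\|\to0
\]
form a closed subalgebra of $C_0(\R)$. It contains $t\mapsto(t\pm i)^{-1}$ by Proposition \ref{res}, so it is all of $C_0(\R)$ by the Stone--Weierstrass theorem.

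Let $I$ be a bounded open interval with endpoints outside $\sigma(H_\infty)$. Choose real $g_\pm\in C_c(\R)$ with $g_-\le\one_I\le g_+$ on $\R$ and $g_-=g_+$ on $\sigma(H_\infty)$. Then
\[
g_-(H_M)\le E_I(H_M)\le g_+(H_M),
\]
and both outer operators converge in norm to $E_I(H_\infty)\oplus0$. Hence so does the middle one. The choice $I=(\lambda-\varepsilon,\lambda+\varepsilon)$ gives \eqref{eq:main}.

Orthogonal projections at distance less than one have equal rank. Thus $E_I(H_M)$ and $E_I(H_\infty)$ have the same finite rank for large $M$. Applying this to $I$, and to small intervals around the eigenvalues of $H_\infty$ in $I$, proves the last assertion.
\end{proof}

\begin{remark}\label{rate}
The rate found in \cite{BCLS} follows as well, by Green's formula as in that paper. Take $z=i$ and $f,h\in L^2(\R^2,\C^2)$, and put $\psi=R_Mf$ and $\varphi=(H_\infty+i)^{-1}(h|_\Omega)$. By \eqref{green2},
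\[
\sps{h}{(R_M-R)f}=\sps{\varphi}{\sigma_3P_-\psi}_\bd+\sps{h}{\psi}_{\Omega'}.
\]
The first equality in \eqref{cross} gives $\|\varphi\|_\bd^2\le2\|\varphi\|_\Omega\|T\varphi\|_\Omega\le\|h\|_\Omega^2$. Lemma \ref{energy} gives $M\|P_-\psi\|_\bd^2+M\|\psi\|_{\Omega'}^2\le(1+K/4)\|f\|^2$. Hence
\[
\|R_M-R\|\le(1+K/4)^{1/2}M^{-1/2}\quad\text{for all }M>0.
\]
\end{remark}

\appendix
\section{Lipschitz boundaries}\label{lip}
In \cite{BKMP} the limit is established under a condition on an exterior Robin eigenvalue, which fails for some Lipschitz domains. Here we show that the compactness argument above can be adapted to work without that condition.

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. The $H^1$-domain may now be too small, so we put $\mathcal V=\{\varphi\in H^{1/2}(\Omega,\C^2):T\varphi\in L^2(\Omega,\C^2)\}$. In this appendix only, we quote the following facts from \cite{BHSS}; see also \cite[Section 3]{BKMP}. The trace extends to a map $\mathcal V\to L^2(\bd,\C^2)$, formula \eqref{green} holds on $\mathcal V$, and $T$ is self-adjoint on
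\[
\mathcal D_\infty:=\{\varphi\in\mathcal V:P_-\varphi=0\text{ on }\bd\}.
\]
We again call this operator $H_\infty$. Its resolvent is compact because $H^{1/2}(\Omega)$ embeds compactly in $L^2(\Omega)$.

\begin{theorem}
With this definition of $H_\infty$, Proposition \ref{res} and Theorem \ref{main} hold for every bounded Lipschitz domain $\Omega\subset\R^2$.
\end{theorem}
\begin{proof}
Only Lemma \ref{limit} needs a new proof. We keep its notation.

\emph{Compactness.} The proof of \eqref{outside} is unchanged. It gives
\[
\|\psi_j\|_{\Omega'}=\mathcal O(M_j^{-1/2}),\qquad
\|\nabla\psi_j\|\le\|H_{M_j}\psi_j\|+M_j\|\psi_j\|_{\Omega'}=\mathcal O(M_j^{1/2}).
\]
There is a field $\No\in C_c^\infty(\R^2,\R^2)$ with $\No\cdot\no\ge1$ a.e.\ on $\bd$ \cite[Lemma 1.5.1.9]{Gr}. With this field, the computation in \eqref{trace} shows that $\|\psi_j\|_\bd$ is bounded. By \eqref{green} and the trace theorem, for $\eta\in C_c^\infty(\R^2,\C^2)$,
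\[
|\sps{T\eta}{\one_\Omega\psi_j}|\le\|\eta\|\,\|T\psi_j\|_\Omega+\|\eta\|_\bd\|\psi_j\|_\bd\le C\|\eta\|_{H^{3/4}(\R^2)}.
\]
So $T(\one_\Omega\psi_j)$ is bounded in $H^{-3/4}(\R^2)$ and, by the Fourier transform, $\one_\Omega\psi_j$ is bounded in $H^{1/4}(\R^2)$. As $\Omega$ is bounded, a subsequence of $\psi_j$ converges in $L^2$ to some $\varphi\oplus0$.

\emph{The boundary condition.} Let $G\in W^{1,1}(\R^2)$ be the convolution kernel of $(1-\Delta)^{-1}$. Then $k=\sigma_3G-i\pauli\cdot\nabla G\in L^1$ is the kernel of $(T+\sigma_3)^{-1}$. For a unit vector $\no$, the integral of $G$ over the line $\by\cdot\no=t$ is the one-dimensional kernel $e^{-|t|}/2$. Therefore
\begin{equation}\label{half}
\int_{\by\cdot\no>0}k(\by)\,d\by=\tfrac12(\sigma_3+i\pauli\cdot\no)=P_+\sigma_3.
\end{equation}
For $\eta\in C_c^\infty(\R^2,\C^2)$ define $w_j=M_j(T+M_j\sigma_3)^{-1}(\one_\Omega\eta)\in H^1(\R^2,\C^2)$, that is,
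\[
w_j(\bx)=\int_{\R^2}k(\by)\,(\one_\Omega\eta)(\bx-\by/M_j)\,d\by.
\]
These functions are continuous and uniformly bounded. They tend to $\sigma_3\one_\Omega\eta$ in $L^2(\R^2)$, so $\|w_j\|_{\Omega'}\to0$. At almost every $\bx\in\bd$ the boundary has a tangent, and there $\one_\Omega(\bx-\by/M_j)\to\one_{\{\by\cdot\no(\bx)>0\}}$ for a.e.\ $\by$. By \eqref{half} and dominated convergence, $w_j\to P_+\sigma_3\eta$ in $L^2(\bd)$.

Since $(T+M_j\sigma_3)w_j=0$ in $\Omega'$ and $\|\psi_j\|_\bd$ is bounded, Green's formula on $\Omega'$ gives
\[
\sps{\eta}{P_-\psi_j}_\bd=\sps{Aw_j}{\sigma_3\psi_j}_\bd+o(1)=\sps{w_j}{H_{M_j}\psi_j}_{\Omega'}+o(1)\to0.
\]
The traces of such $\eta$ are dense in $L^2(\bd,\C^2)$, so $P_-\psi_j\rightharpoonup0$ in that space.

\emph{The limit.} For $v\in\mathcal D_\infty$, formula \eqref{green2} now yields
\[
\sps{H_\infty v}{\psi_j}_\Omega-\sps{v}{f_j+z\psi_j}_\Omega=\sps{v}{\sigma_3P_-\psi_j}_\bd\to0.
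\]
Thus $\sps{H_\infty v}{\varphi}_\Omega=\sps{v}{f+z\varphi}_\Omega$ for all $v\in\mathcal D_\infty$. By self-adjointness, $\varphi\in\mathcal D_\infty$ and $(H_\infty-z)\varphi=f|_\Omega$.
\end{proof}

\end{document}
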